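\documentclass[runningheads, envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Recovering Single-Crossing Preferences From Approval Ballots in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Recovering Single-Crossing Preferences in Near-Linear Time}
\institute{}
\maketitle

\begin{abstract}
Suppose that $n$ voters cast approval ballots over $m$ candidates. Constantinescu and Wattenhofer showed how to find, in polynomial time, single-crossing rankings that explain the ballots whenever such rankings exist. Their algorithm needs at least quadratic time, however short the ballots are. We solve the problem deterministically in time $O(n+m+L\cdot\min\{k,\log(2nm/L)\})$, where $L$ is the total number of approvals and $k$ is the size of the largest ballot. This is within a logarithmic factor of the length of the input for every election. It is linear, and hence optimal, both for ballots of bounded size and for dense elections.
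\end{abstract}

\section{Introduction}

Approval ballots are attractive because they are short. A voter facing thousands of candidates names the few she likes and ignores the rest. An election is then described by its list of approvals, which can be far smaller than the table of all voter--candidate pairs. One would like to analyze it in about the time needed to read this list.

A basic question in such an analysis is whether the electorate is one-dimensional. Rankings are \emph{single-crossing} if the voters can be placed on an axis along which every two candidates swap places at most once. Knowing the axis makes several hard problems tractable, such as finding a Chamberlin--Courant committee \cite{syfe}. Approval ballots are \emph{possibly single-crossing} (PSC) if they can be extended to single-crossing rankings. Elkind and Lackner \cite{el} asked whether this can be decided efficiently, and Constantinescu and Wattenhofer \cite{cw} gave a polynomial time algorithm that also recovers the rankings. It builds a graph whose vertices are the ordered pairs of voters, so it takes at least quadratic time even if everybody approves a single candidate.

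\textbf{Our Contribution}. Consider $n$ voters and $m$ candidates, with $L$ approvals in total and at most $k$ on any ballot. We give a deterministic algorithm running in time
\[
O\bigl(n+m+L\cdot\min\{k,\ \log(2nm/L)\}\bigr)
\]
that recovers an axis and single-crossing rankings, or reports that there are none (Theorem~\ref{th:main}). The rankings are returned in a compact form, which answers any pairwise comparison in time $O(\log n)$ and can be expanded in time $O(nm)$. At no extra cost, the axis can be required to extend a given weak order on the voters.

The bound is never worse than $O(nm)$, and it exceeds the input length by at most a logarithmic factor. It is linear when $k=O(1)$ and when $L=\Omega(nm)$. We do not obtain linear time for all elections in between.

\textbf{Related Work}. The problem has been studied under several names. Beresnev and Davydov \cite{bd} are reported in \cite{cw,hhl} to have treated it in the context of plant location. By Lemma~\ref{lem:layout} below, PSC elections correspond to the \emph{cocomparability bigraphs}, or matrices with a Slash-free ordering, of Hell et al.~\cite{hhlm}. They characterize this class by forbidden structures and recognize it in polynomial time, again by reasoning about pairs. PSC elections are also the ABA-free hypergraphs of Keszegh and P\'alv\"olgyi \cite{kp}, for which recognition becomes NP-complete once longer alternations are allowed \cite{dkps}. We know of no published subquadratic algorithm for sparse inputs under any of these names. Even for the subclass of two-directional orthogonal ray graphs, the best bound reported in \cite{hhmr} is quadratic. Linear time is known for the much narrower consecutive ones property \cite{bl}.

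Several of our tools have precedents. Finding an end of the order and then refining partitions is the standard approach to transitive orientation \cite{ms,hmpv}. Refining rows and columns against each other is familiar from doubly lexical ordering \cite{pt}. Bimodules were studied by Fouquet et al.~\cite{fhmv}, and describing the modules around a fixed vertex by a digraph is an idea of Ehrenfeucht et al.~\cite{egms}. Our rankings are a variant of those of Elkind et al.~\cite{eflo}, as presented in \cite{cw}.

\textbf{Technical Overview}. We never enumerate pairs of voters. Suppose we know a \emph{cut}, that is, a split of the candidates into a left and a right part. We show that the parts can be ordered independently, provided that each voter carries one integer \emph{key} recording how many of her approvals lie on either side. The same holds with voters and candidates exchanged, and cuts of one kind create cuts of the other. This lets us peel thin strips off the approval matrix and solve them recursively.

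Peeling stops at a \emph{bimodule}, a submatrix about which the rest of the election says nothing. To restart it, we give a linear time procedure that finds a cut from scratch. To avoid restarting too often, we apply this procedure to a minimal bimodule among those containing most voters and most candidates. Each level of the recursion then takes time $O(L)$, while the total area of the subproblems shrinks geometrically. For short ballots, a different peeling rule lowers the ballot size at every level.

\section{Preliminaries}

We view a profile as a $0/1$ matrix $M$ with rows $X$ (voters) and columns $Y$ (candidates), given by the list of its ones. We assume $L\ge1$, take logarithms in base two, and work on a RAM with words of logarithmic length. A matrix with $a$ rows, $b$ columns and $\ell$ ones has \emph{size} $a+b+\ell$, and ``linear time'' refers to this size. We freely use linear time lexicographic sorting of strings \cite{ahu} and partition refinement \cite{hmpv}. The latter splits all classes of an ordered partition by a set $S$ in time $O(|S|)$.

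A \emph{line} is a row or a column. For a line $z$, let $N(z)$ be the set of lines that meet $z$ in a one, called its \emph{neighbors}. Two rows, or two columns, $z,z'$ are \emph{nested} if one of $N(z),N(z')$ contains the other, and \emph{twins} if $N(z)=N(z')$. Row $x$ \emph{prefers} $y$ to $y'$ if $M[x,y]=1$ and $M[x,y']=0$.

An \emph{axis} is a linear order of the rows in which, for all $y,y'$, no row preferring $y'$ to $y$ lies between two rows preferring $y$ to $y'$. A \emph{column axis} is an axis of the transpose. Equivalently, it is a column order in which, for all rows $x,x'$, one of the sets $N(x)\setminus N(x')$ and $N(x')\setminus N(x)$ entirely precedes the other. A \emph{layout} consists of a linear order of the rows and one of the columns, both written $<$, such that
\[
x \text{ prefers } y \text{ to } y' \text{ and } x' \text{ prefers } y' \text{ to } y
\quad\Longrightarrow\quad (x<x' \iff y<y').
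\]
Layouts are preserved by transposing, by reversing both orders, and by passing to submatrices.

\begin{lemma}\label{lem:layout}
The row order of a layout is an axis. Every axis can be completed to a layout in linear time, and all its completions agree on every pair of non-nested columns.
\end{lemma}
\begin{proof}
A pair of orders is a layout exactly when, for all $y<y'$, the rows preferring $y$ to $y'$ precede those preferring $y'$ to $y$. This gives the first and last claims. Given an axis, read the columns as $0/1$ words along it and sort them in decreasing lexicographic order, by partition refinement. If $y<y'$ are not twins, the first row on which they differ prefers $y$. By the axis property, all rows preferring $y$ then precede all rows preferring $y'$. \qed
\end{proof}

\section{From Layouts to Rankings, the Sweep}

If rankings extending the ballots are single-crossing along some voter order, then that order is clearly an axis. In this section we prove the converse within our time bound. The same procedure checks a proposed layout, which frees all later procedures from having to detect failure. Put $\lambda=\min\{k,\log(2nm/L)\}$.

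\begin{lemma}\label{lem:sweep}
Given orders of the voters and of the candidates, one can decide in time $O(n+m+\lambda L)$ whether they form a layout. If they do, one obtains in the same time a representation of rankings that extend the ballots and are single-crossing along the voter order. It answers a comparison in time $O(\log n)$ and lists all rankings in time $O(nm)$.
\end{lemma}
\begin{proof}
Number the candidates in the given order and start from the ranking $1\succ\dots\succ m$. Each voter $v$ in turn moves her approved candidates to the top, keeping their relative order. The resulting ranking $\succ_v$ extends her ballot. Say that $v$ \emph{errs} if she moves some $c$ past some $d>c$. Before her move, $d$ is ahead of $c$ exactly when some earlier voter distinguishes them and the last such voter prefers $d$. Hence nobody errs if and only if the orders form a layout. In that case every pair swaps at most once, as required.

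For the representation, give candidate $c$ the initial stamp $-c$. Stamp the candidates moved by a voter with fresh increasing integers, from the lowest ranked to the highest. Then $\succ_v$ orders the candidates by their latest stamps up to $v$, which can be found by binary search. Repeating the sweep lists all rankings in time $O(nm)$. It remains to implement the sweep and the test for errors, which we do in two ways.

First, store the ranking with gaps in an array of $2m$ cells, with the top on the right. Over the array keep a fixed balanced binary tree, each node holding the largest candidate below it. For a ballot of size $s\ge1$, the paths from its $s$ cells to the root contain $O(s\log(2m/s))$ nodes. By traversing them, we list the approved candidates in ranking order, empty their cells and repair the maxima. A second traversal finds the largest remaining candidate to the right of each of these cells, which reveals any error. We then write the approved candidates into the next $s$ unused cells, within the same bound. If too few are left, we first compact the array; this takes time $O(m)$ and happens $O(L/m)$ times. By concavity of $s\log(2m/s)$, the total time is $O(n+m+L\log(2nm/L))$.

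Second, store the ranking as a linked list, and presort all ballots by number. Suppose that $v$ approves $c$, which was last approved by $u$. If $d$ is ahead of $c$ and $u$ does not approve $d$, then $u$ prefers $c$ to $d$ and some voter between $u$ and $v$ prefers $d$ to $c$. In a layout, $v$ must therefore approve $d$. So we may reject unless $c$ is among the top $2k$ candidates, and one scan of these detects all errors in moving such candidates $c$. If instead $c$ was never approved before, moving it is an error exactly when some previously approved $d>c$ is missing from the ballot. To test this, we maintain the $k+1$ largest previously approved candidates. Each nonempty ballot takes time $O(k)$. \qed
\end{proof}

\section{Splitting an Election Using Keys}

Our recursion works with a slightly more general problem. An \emph{instance} is a matrix with an integer \emph{key} $\kappa(z)$ for each line $z$. A layout \emph{respects} an ordered partition of the rows, or of the columns, if $z<z'$ whenever $z,z'$ are not nested and $z$ is in an earlier class. A \emph{solution} is a layout that respects the partitions of the rows and of the columns by increasing key. The keys are \emph{constant} if each of these partitions has one class.

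Only the relative order of non-nested lines matters in these definitions. Hence a solution remains one when it is stably sorted by a partition that it respects, and zero lines can be deleted and later reinserted anywhere. By Lemma~\ref{lem:layout}, a solution can be recovered in linear time from either of its two orders.

To \emph{solve} an instance is to output two orders that form a solution if any solution exists. We say that $I$ \emph{reduces} to some instances, its \emph{children}, if, whenever $I$ has a solution, so do the children, and any solutions of theirs can be combined into one of $I$. The time of a reduction covers both producing the children and combining their orders. All our time bounds hold whether or not a solution exists. We keep keys between $1$ and the size of the instance. The keys created by a reduction will be at most a constant factor larger in absolute value, so one bucket sort over all children replaces them by their ranks.

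\subsection{Cuts, Twins and Components}

\begin{lemma}\label{lem:cut}
Let $\sigma$ be a solution of $I$ that respects an ordered partition $(Y_1,\dots,Y_r)$ of the columns. Let $I_j$ be the instance on $X\times Y_j$ in which columns keep their keys and row $x$ has key
\[
\kappa_j(x)=\kappa(x)+\sum_{i>j}|N(x)\cap Y_i|-\sum_{i<j}|N(x)\cap Y_i| .
\]
Then $\sigma$ restricts to a solution of every $I_j$. Moreover, for any solutions $\tau_j$ of the $I_j$, the concatenation of their column orders is the column order of a solution of $I$.
\end{lemma}
\begin{proof}
We may assume that $\sigma$ lists $Y_1,\dots,Y_r$ in this order. Take rows $x<x'$ in $\sigma$ that are not nested in $I$. Then $\kappa(x)\le\kappa(x')$, and $P=N(x)\setminus N(x')$ precedes $P'=N(x')\setminus N(x)$ in $\sigma$. So at most one class $Y_j$ meets both $P$ and $P'$, and the two rows are nested in every other $I_i$. If there is such a class, earlier classes avoid $P'$ and later classes avoid $P$. Hence $\kappa_j(x)\le\kappa_j(x')$, with equality only if $\kappa(x)=\kappa(x')$ and $P\cup P'\subseteq Y_j$. This proves the first claim.

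Now consider the concatenation. If no class meets both $P$ and $P'$, then $P$ still precedes $P'$. The same is true if $Y_j$ meets both and $\kappa_j(x)<\kappa_j(x')$, because $\tau_j$ then puts $x$ before $x'$. In the remaining case, $P\cup P'\subseteq Y_j$ and $\tau_j$ puts one of the two sets before the other; here $\kappa(x)=\kappa(x')$. Thus the concatenation is a column axis, and its completion to a layout orders non-nested rows with different keys as $\sigma$ does. Column keys are respected within a class because of $\tau_j$, and between classes because of $\sigma$. \qed
\end{proof}

The \emph{components} of a matrix are those of the bipartite graph whose vertices are the lines and whose edges are the ones.

\begin{lemma}\label{lem:twins}
An instance reduces in linear time to one in which every class of twin rows is merged into a single row. An instance without zero lines reduces in linear time to its components.
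\end{lemma}
\begin{proof}
Fix a solution $\sigma$. Give each merged row the sum of the smallest and the largest key in its class. If two classes are not nested, one pair of columns witnesses this for all their rows. So $\sigma$ puts one class entirely before the other, and no key in the first exceeds a key in the second. The new keys therefore agree with $\sigma$, and they tie only if all old keys in the two classes are equal. Hence the merged instance has a solution, and each of its solutions expands to one of the original instance.

Next, a layout orders two ones from different components in the same way by row and by column. This order does not change when one of them is replaced by another one in its row or column. By connectivity, $\sigma$ lists the components one after another, in the same order on both sides. Lines in different components are not nested, so keys do not decrease from one component to a later one. Let the weight of a component be the sum of its smallest and largest row keys and its smallest and largest column keys. Weights agree with $\sigma$, and two components tie only if the keys are constant on their union. So any solutions of the components, concatenated by increasing weight, form a solution. \qed
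\end{proof}

\subsection{Peeling}

Suppose that $I$ comes with ordered partitions of its rows and of its columns, and that, if $I$ has a solution, some solution $\sigma$ respects both. We maintain a \emph{current} instance, initially $I$, together with two such partitions. A \emph{peeling step} removes the first or the last class $Z$ of one partition. We describe it for the first column class. The other cases follow by transposing, or by reversing all orders and negating the keys.

\begin{enumerate}
\item Apply Lemma~\ref{lem:cut} to $Z$ and the set of remaining columns. Call the part on $Z$ the \emph{strip}. The other part becomes the current instance.
\item Cut the strip along the row classes, by the transpose of Lemma~\ref{lem:cut}. In each part, delete zero lines and merge twin rows by Lemma~\ref{lem:twins}. The nonempty results are the children of the step.
\item For each $y\in Z$ in turn, split every row class into its rows in $N(y)$ followed by its other rows, discarding empty classes.
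\end{enumerate}

Note that a removed line is constant on every later class of the other kind.

\begin{lemma}\label{lem:peel}
Any sequence of peeling steps reduces $I$, in linear time overall, to the children of the steps and the final current instance.
\end{lemma}
\begin{proof}
We first check that the restriction of $\sigma$ keeps respecting the partitions. Let $x<x'$ in $\sigma$ be non-nested after the step, and take a remaining column $y'\in N(x)\setminus N(x')$. A column $y\in Z$ in $N(x')\setminus N(x)$ would be non-nested with $y'$ and come after it in $\sigma$, which is impossible. So no split puts $x'$ before $x$. Lemmas~\ref{lem:cut} and~\ref{lem:twins} therefore apply at every step, and the reduction is correct.

We maintain the key and the number of ones of every current line, and we never list the zero rows of a strip. A step then takes time $O(\sum_{z\in Z}(1+|N(z)|))$, apart from ordering the classes that meet the strip. If the classes are stored as intervals of an array, we can record their positions, order them for all steps by one bucket sort at the end, and only then build the children.

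Solutions of the children give the row order of each strip, and hence an order of $Z$. We now undo the steps, last one first. Given a solution $\tau$ of the instance after a step, put $Z$ in front of its columns, and stably sort its rows in decreasing lexicographic order of their entries in $Z$. By Lemma~\ref{lem:cut}, the new column order belongs to a solution. The new row order agrees with that solution on non-nested rows: if they differ on $Z$, their first difference decides, and otherwise $\tau$ does.

To do this in linear time, note that undoing a step amounts to inserting the lines $z\in Z$ one at a time at the front, each time moving the present neighbors of $z$ stably to the front. For a last class, read ``back'' for ``front''. Number all these operations $1,2,\dots$ in order of execution, and count an inserted line as moved. Two lines are ordered by the last operation that moves exactly one of them, or by the solution of the final instance if there is none. So give each line the string of operations that move it, latest first, followed by $0$. Here operation $t$ is written as $-t$ if it moves to the front and as $t$ otherwise. The strings have linear total length. Sorting them lexicographically, with ties broken by the solution of the final instance, gives both orders. \qed
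\end{proof}

In \emph{balanced peeling}, as long as some partition has at least two classes, we remove the smaller of its first and last classes. A \emph{bimodule} is a submatrix $X'\times Y'$ such that every row outside $X'$ is constant on $Y'$ and every column outside $Y'$ is constant on $X'$. A bimodule of a bimodule is again a bimodule. We measure progress by the \emph{area} $\Phi=(a-1)(b-1)$ of an instance with $a\ge 1$ rows and $b\ge 1$ columns.

\begin{lemma}\label{lem:balanced}
Suppose that lines in the same initial class have equal keys. Then balanced peeling of $I$ ends with a bimodule $R$ with constant keys, and the children of its steps have total area at most $(\Phi(I)-\Phi(R))/2$.
\end{lemma}
\begin{proof}
At the end there is one class of each kind, and every removed line is constant on $R$. So $R$ is a bimodule, and all its rows, and all its columns, have received the same key updates.

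Let $u$ be the number of current rows minus the number of row classes, and define $v$ likewise for columns. Initially $uv\le\Phi(I)$, and finally $uv=\Phi(R)$. Consider a step that removes a column class $Z$. The class at the other end is at least as large, so $|Z|-1\le v/2$. If the children of the step have $a_1,a_2,\dots$ rows, their total area is at most $\delta v/2$, where $\delta=\sum_i(a_i-1)$. Since twins were merged, the row class of the $i$-th child splits into at least $a_i$ classes. Hence $u$ drops by at least $\delta$, and as $v$ does not grow, $uv$ drops by at least $\delta v$. Row steps are symmetric, and summing over the steps gives the bound. \qed
\end{proof}

\section{The Case of Constant Keys}

When the keys are constant, every layout is a solution, but we have no partition to start peeling from. In this section we show how to find one, and then how to choose the submatrix in which to use it.

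\subsection{Finding a First Cut}

Let $p$ be a row with the fewest ones. For a set $W$ of rows containing $p$, let $Y^0$ and $Y^1$ be the sets of columns that are all zero and all one on $W$, respectively. Put
\[
A_z=N(z)\cap Y^0,\qquad B_z=Y^1\setminus N(z),\qquad U=\{z\in X: A_z\ne\varnothing,\ B_z\ne\varnothing\}.
\]
Consider any axis and a row $z\in U$. For $c\in A_z$ and $d\in B_z$, row $z$ prefers $c$ to $d$, while all rows of $W$ prefer $d$ to $c$. So $W$ lies on one side of $z$. We say that $z'$ is \emph{beyond} $z$ if it lies on the other side and is not nested with $z$. In this case, for any $c\in N(z)\setminus N(z')$ and $d\in N(z')\setminus N(z)$, no row of $W$ prefers $d$ to $c$. Therefore
\begin{equation}\label{eq:beyond}
c\in Y^0\ \Longrightarrow\ d\in Y^0,\qquad\qquad d\in Y^1\ \Longrightarrow\ c\in Y^1 .
\end{equation}

\begin{lemma}\label{lem:closed}
Suppose that some row is not nested with $p$. In linear time, one can find $W$, the sets $A_z$ and $B_z$, and a nonempty set $S\subseteq U$ with two properties. First, the rows of $S$ all have the same $A_z$, or all have the same $B_z$. Second, on every axis, each row beyond a row of $S$ belongs to $S$.
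\end{lemma}
\begin{proof}
Start with $W=\{p\}$, for which $U\neq\varnothing$, and repeat the following. Choose a smallest set $A$ among the $A_z$ with $z\in U$, and let $E=\{z\in U:A_z=A\}$. If there are $w\in E$ and $z\in U\setminus E$ with $B_z\not\subseteq B_w$, add $w$ to $W$. Otherwise, stop. Adding $w$ deletes $A$ from $Y^0$ and $B_w$ from $Y^1$, so all of $E$ leaves $U$. The row $z$ stays, since $A_z\not\subseteq A$ by the choice of $A$. Thus we stop with $U\ne\varnothing$.

At that point $D=\bigcap_{w\in E}B_w$ contains $B_z$ for all $z\in U\setminus E$. If $B_w=D$ for all $w\in E$, let $S=\{z\in U:B_z=D\}$. Otherwise, let $S=\{w\in E:B_w\ne D\}$. In both cases $S$ is nonempty and has the first property, and
\begin{equation}\label{eq:top}
B_{z'}\subsetneq B_z\qquad\text{for all } z\in S \text{ and } z'\in U\setminus S .
\end{equation}
Let $z'$ be beyond $z\in S$. By \eqref{eq:beyond}, if $A_z\setminus A_{z'}$ is nonempty then so is $A_{z'}\setminus A_z$, and likewise for $B_z$ and $B_{z'}$. So $A_{z'}$ is not a proper subset of $A_z$, and $B_{z'}$ is not a proper subset of $B_z$. In particular, both are nonempty and $z'\in U$. Now \eqref{eq:top} gives $z'\in S$.

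For the running time, the sets $A_z$ and $B_z$ initially have total size at most $\ell+a|N(p)|\le2\ell$. We store them, and for each column the list of sets that contain it. We keep the rows of $U$ in buckets by $|A_z|$. For each column of $Y^1$ we count the rows $z\in U$ that have it in $B_z$, and we maintain the number $g$ of positive counters. All updates take linear time in total.

An iteration finds $A$ by scanning $|A|$ buckets, and finds $E$ from the lists of the columns in $A$. It then subtracts the rows of $E$ from the counters. A row $w\in E$ may be added exactly when fewer than $g$ columns of $B_w$ still have a positive counter. The cost of an iteration is charged to the lists of the columns in $A$ and to the sets of the rows in $E$. Except in the last iteration, all of these are deleted. \qed
\end{proof}

The set $S$ may contain rows from both ends of the axis. We now extract a part of it that can be put at one end.

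\begin{lemma}\label{lem:first}
Given a matrix with at least two rows, one can find in linear time a nonempty proper subset $T$ of the rows such that, if an axis exists, some axis starts with $T$.
\end{lemma}
\begin{proof}
If $p$ is nested with all rows, take $T=\{p\}$. Otherwise apply Lemma~\ref{lem:closed}. Complementing all entries preserves axes and nestedness, and it exchanges $Y^0$ with $Y^1$ and $A_z$ with $B_z$. So we may assume that the rows of $S$ have the same $B_z$. The complement need not be built, since we only use the stored sets and counts of ones.

Call $z,z'\in S$ \emph{linked} if $A_z\cap A_{z'}\neq\varnothing$. Let $S_1,\dots,S_r$ be the connected components of this relation, which we call \emph{groups}. The sets $P_i=\bigcup_{z\in S_i}A_z$ are nonempty and disjoint. We output a group $T=S_i$ that minimizes the score
\[
\frac1{|S_i|}\sum_{z\in S_i}|N(z)\setminus Y^0|+\frac1{|P_i|}\sum_{y\in P_i}|N(y)\setminus S| .
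\]
This takes linear time, and $T$ is proper because $p\notin S$.

Fix an axis, and let $z,z'$ be linked through $c\in A_z\cap A_{z'}$. Both prefer $c$ to every column of $B_z=B_{z'}$, so $p$ is not between them. If $z''$ is in another group, both prefer $c$ to every column of $A_{z''}$, so $z''$ is not between them either. Hence each group lies on one side of $p$, and of any two groups one lies entirely to the left of the other. Reverse the axis if needed so that $S_i$ is to the left of $p$. Let $F$ be the union of $S_i$ and the groups to its left, and let $P$ be the union of their sets $P_j$.

A row that is to the left of $z\in F$ and not nested with it is beyond $z$. It is therefore in $S$, and so in $F$. Thus moving $F$ stably to the front gives an axis. If $F=S_i$, we are done.

Otherwise, return to the original axis and take a group $S_j$ to the left of $S_i$. For all $z\in S_i$, $z'\in S_j$, $y\in A_z$ and $y'\in A_{z'}$, we claim that
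\[
N(z')\setminus Y^0\subseteq N(z)\setminus Y^0\qquad\text{and}\qquad N(y')\setminus S\subseteq N(y)\setminus S .
\]
As $z'$ is beyond $z$, the first inclusion follows from \eqref{eq:beyond} with $c=y$. For the second, a row preferring $y'$ to $y$ lies on the same side of $z$ as $z'$ does. So it is beyond $z$ and belongs to $S$. Since $S_i$ has minimum score, all these inclusions are equalities. Consequently, the rows of $F$ agree outside $P$, and the columns of $P$ agree outside $F$.

Now move $F$ stably to the front, and then move $S_i$ stably to the front. We check that the second move preserves the axis property for each pair of columns. If one of the two is outside $P$, it is constant on $F$. Then $F$ does not contain rows with opposite preferences on the pair, and reordering $F$ is harmless. If both columns lie in the same $P_j\subseteq P$, only rows of $S_j$ distinguish them, and these keep their order. If they lie in different sets $P_j,P_h\subseteq P$, the rows preferring one are in $S_j$ and the rows preferring the other are in $S_h$. One of these groups still precedes the other. \qed
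\end{proof}

\subsection{Heavy Bimodules}

Peeling from the cut of Lemma~\ref{lem:first} might remove only a few lines before it stops again. To rule this out, call a submatrix of an $a\times b$ matrix \emph{heavy} if it has more than $a/2$ rows and more than $b/2$ columns. The whole matrix is a heavy bimodule.

\begin{lemma}\label{lem:heavy}
An inclusion-minimal heavy bimodule can be found in linear time.
\end{lemma}
\begin{proof}
Let $H$ be a heavy bimodule and $z$ one of its lines. A \emph{trial} of $z$ deletes $z$ from $H$ and then processes the deleted lines one by one. A deleted line $w$ splits the remaining lines of the other kind into neighbors and non-neighbors, and we delete the smaller part. The trial fails as soon as the remainder is not heavy. No line of a heavy bimodule inside $H$ that avoids $z$ is ever deleted, so failure shows that there is no such bimodule. If all deleted lines are processed without failure, the remainder is a heavy bimodule. Processing $w$ takes time $O(1+|N(w)|)$, because non-neighbors are listed only when they do not outnumber the neighbors.

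Start with the whole matrix. Repeatedly try a row of $H$ minimizing $|N(\cdot)|$, and replace $H$ by the remainder, until the trial of some row $p$ fails. Undo that trial, and continue in the same way with columns until the trial of some column $q$ fails. Undo this trial too. Only two trials are undone, so the time is linear. Now every heavy bimodule inside $H$ contains $p$ and $q$. Since they were chosen from heavy submatrices, $|N(p)|\le2\ell/a$ and $|N(q)|\le2\ell/b$.

Form a digraph on the lines of $H$, with an arc $x\to y$ if $M[x,y]\ne M[p,y]$ and an arc $y\to x$ if $M[x,y]\ne M[x,q]$. It has at most $2\ell+a|N(p)|+b|N(q)|\le6\ell$ arcs and can be built in linear time. A submatrix of $H$ containing $p$ and $q$ is a bimodule exactly when no arc leaves it. No arc leaves $p$ or $q$, so each is a strong component by itself. Go through the other strong components in topological order. Delete a component if no arc enters it from a remaining one and the remainder stays heavy. The result $C$ is a heavy bimodule.

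Suppose that $C'\subsetneq C$ is a heavy bimodule. It contains $p$ and $q$, and no arc leaves it. Following arcs backwards from a line of $C$ outside $C'$, we reach a strong component of $C$ that is disjoint from $C'$ and has no arc entering it from the rest of $C$. All predecessors of this component were deleted before its turn, and deleting it would have kept $C'$. So it was deleted, a contradiction. \qed
\end{proof}

\begin{lemma}\label{lem:subst}
Let $I$ have constant keys. Let $C$ be a bimodule with rows $x_0,x_1$ and a column $y$ such that $M[x_0,y]=0$ and $M[x_1,y]=1$. Obtain $Q$ from $I$ by deleting all lines of $C$ other than these three. Then $I$ reduces to $C$ and $Q$ in linear time.
\end{lemma}
\begin{proof}
Both are submatrices of $I$, so they have layouts if $I$ does. Given their column axes, replace $y$ in that of $Q$ by the whole column axis of $C$. We check the column axis property for each pair of rows. Two rows of $C$ differ only inside $C$. Two rows outside $C$ are constant on the columns of $C$, and behave as in $Q$. Finally, let $x$ be in $C$, and let $z$ be outside $C$ with value $i$ on its columns. Outside $C$, row $x$ equals $x_{1-i}$. Inside $C$, wherever $z$ and $x$ differ, they differ as $z$ and $x_{1-i}$ do in column $y$. So the property for $z,x$ follows from that for $z,x_{1-i}$ in $Q$. \qed
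\end{proof}

\section{Bounding the Recursion, the Main Result}

We now combine the previous sections into one round of the recursion. We then give a second recursion for short ballots and deduce the main result.

\begin{lemma}\label{lem:round}
An instance $I$ with $\ell\ge1$ ones reduces in linear time to children of total area at most $\frac78\Phi(I)$, whose numbers of ones $\ell_i\ge1$ satisfy $\sum_i(\ell_i-1)\le\ell-1$.
\end{lemma}
\begin{proof}
Apply balanced peeling, starting from the partitions by key. By Lemmas~\ref{lem:peel} and~\ref{lem:balanced}, it suffices to reduce the remainder $R$, which has constant keys, to children of total area at most $\frac78\Phi(R)$. Merge the twin rows of $R$, which does not increase its area, and let it now be $a\times b$. If $a\le4$, try all row orders. So assume $a\geq5$, and hence $b\ge3$.

Find a minimal heavy bimodule $C$ of $R$ by Lemma~\ref{lem:heavy}. Its at least three rows are distinct and agree outside $C$, so Lemma~\ref{lem:subst} reduces $R$ to $C$ and some $Q$. Find a set $T$ of rows of $C$ by Lemma~\ref{lem:first}. Apply balanced peeling to $C$, starting with one column class and with $T$ ahead of the other rows. This ends with a bimodule $R'\subsetneq C$. By minimality $R'$ is not heavy in $R$, so $\Phi(R')\le\Phi(R)/2$. The children of $R$ are $Q$, $R'$ and the children of these peeling steps. By Lemma~\ref{lem:balanced}, their total area is at most $\Phi(Q)+(\Phi(C)+\Phi(R'))/2$.

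Let $C$ have $1+\alpha(a-1)$ rows and $1+\beta(b-1)$ columns. As $C$ is heavy, $\alpha,\beta\in[\frac12,1]$. Then
\[
\frac{\Phi(Q)}{\Phi(R)}=\Bigl(1-\alpha+\frac1{a-1}\Bigr)(1-\beta)\le(1-\alpha)(1-\beta)+\frac18 .
\]
So the total area, divided by $\Phi(R)$, is at most $(1-\alpha)(1-\beta)+\frac{\alpha\beta}2+\frac38$. This expression is affine in each variable, so it is largest at a corner of the square, and there it is at most $\frac78$.

All children are submatrices of $I$. They are disjoint, except that $Q$ and $C$ share two entries, only one of which is a one. Discard the children without ones. If at least two remain, the last claim follows from $\sum_i\ell_i\le\ell+1$. Otherwise it is immediate. \qed
\end{proof}

\begin{theorem}\label{th:log}
An instance with $a$ rows, $b$ columns and $\ell\ge1$ ones can be solved in time $O(a+b+\ell\log(2ab/\ell))$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:round} recursively, deleting the zero lines of each child at once. A child with a single row or column is solved by any orders. Every other child, say with area $\Phi_i$ and $\ell_i$ ones, has size at most $3\ell_i$, and satisfies both $\ell_i\le2(\ell_i-1)$ and $\ell_i\le4\Phi_i$. So the calls at depth $t\geq1$ take time $O(\min\{\ell,(7/8)^tab\})$ in total. The first $O(\log(2ab/\ell))$ levels cost $O(\ell)$ each, and the remaining ones cost $O(\ell)$ together. \qed
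\end{proof}

\begin{theorem}\label{th:short}
An instance with $a$ rows, $b$ columns and $\ell$ ones, at most $k$ in each row, can be solved in time $O(a+b+k\ell)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:twins}, we may assume that the instance $I$ is connected. We may also assume that it has at least two rows. Split its rows or its columns into two nonempty classes, using the keys if they are not constant and Lemma~\ref{lem:first} otherwise. Lemma~\ref{lem:cut}, or its transpose, reduces $I$ to two halves. We describe how to treat the second half; the first is its mirror image.

Call a line of $I$ \emph{absent} if it is not in the current instance. Start with one class of each kind, and refine by all absent lines as in part~3 of a peeling step. The resulting partitions are the ones obtained by peeling off the first half, so we may continue peeling from them. We will only remove first classes. Then at all times the lines of a class have the same absent neighbors, and a class with no absent neighbor is last in its partition.

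As $I$ is connected, while any line remains, some remaining line has an absent neighbor. So one of the first classes has a common absent neighbor, and we peel it. We continue until nothing remains. If the peeled class consists of rows, each of them has at most $k-1$ ones in the strip. If it consists of columns, they are all neighbors of one row, so there are at most $k$ of them.

By Lemma~\ref{lem:peel}, we have reduced $I$ in linear time to disjoint children without zero lines, of two types. Those with at most $k-1$ ones per row are solved recursively. This recursion has depth at most $k$ and costs $O(\ell)$ per level. A child of the other type, with $\ell_i$ ones, has at most $k$ columns and at most $\ell_i$ rows. Theorem~\ref{th:log} solves it in time $O(\ell_i\log 2k)$. Over the whole recursion these children are disjoint, so they cost $O(\ell\log2k)$ in total. \qed
\end{proof}

\begin{theorem}\label{th:main}
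Consider $n$ approval ballots over $m$ candidates, with $L\ge1$ approvals in total and at most $k$ on each ballot. There is a deterministic algorithm that, in time
\[
O\bigl(n+m+L\cdot\min\{k,\ \log(2nm/L)\}\bigr),
\]
either outputs an axis and single-crossing rankings extending the ballots, represented as in Lemma~\ref{lem:sweep}, or correctly reports that no such rankings exist. The same holds if the axis is required to extend a given weak order on the voters.
\end{theorem}
\begin{proof}
Give all candidates the same key. Give each voter the rank of her class in the weak order, which has a single class if none is prescribed. Solve this instance by Theorem~\ref{th:log} or Theorem~\ref{th:short}, whichever has the smaller bound. Stably sort the resulting voter order by key, and apply Lemma~\ref{lem:sweep}. If the two orders form a layout, output the voter order and the rankings. Otherwise, report that none exist.

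Any rankings that we output are correct by Lemma~\ref{lem:sweep}. Conversely, suppose that suitable rankings exist. Their voter order is an axis extending the weak order, so by Lemma~\ref{lem:layout} the instance has a solution. Hence we compute a solution, and it remains a layout after the sorting. \qed
\end{proof}

\section{Conclusions and Future Work}

We showed that single-crossing preferences can be recovered from approval ballots in time near-linear in the number of approvals, and in linear time for short ballots and for dense elections. By Lemma~\ref{lem:layout}, the same bound holds for recognizing cocomparability bigraphs and ABA-free hypergraphs, with $L$ counting edges and incidences respectively.

Whether time $O(n+m+L)$ suffices for every election is not settled here. Our algorithm loses its logarithmic factor when a sparse matrix is repeatedly cut into large parts with few approvals between them, because the approvals inside the parts are read again at every level. Avoiding this would seem to require finding bimodules and first cuts without looking inside those parts, and the techniques behind linear time transitive orientation \cite{ms} are a natural place to start.

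\begin{thebibliography}{99}
\footnotesize
\bibitem{ahu} Aho, A.V., Hopcroft, J.E., Ullman, J.D.: The Design and Analysis of Computer Algorithms. Addison-Wesley (1974)
\bibitem{bd} Beresnev, V.L., Davydov, A.I.: On matrices with the connectedness property (in Russian). Upravlyaemye Sistemy 19 (1979)
\bibitem{bl} Booth, K.S., Lueker, G.S.: Testing for the consecutive ones property, interval graphs, and graph planarity using PQ-tree algorithms. J. Comput. Syst. Sci. 13(3) (1976)
\bibitem{cw} Constantinescu, A., Wattenhofer, R.: Recovering single-crossing preferences from approval ballots. arXiv:2310.03736 (2023)
\bibitem{dkps} Dam\'asdi, G., Keszegh, B., P\'alv\"olgyi, D., Singh, K.: The complexity of recognizing $ABAB$-free hypergraphs. Discrete Math. Theor. Comput. Sci. 27(1) (2025). arXiv:2409.01680
\bibitem{egms} Ehrenfeucht, A., Gabow, H.N., McConnell, R.M., Sullivan, S.J.: An $O(n^2)$ divide-and-conquer algorithm for the prime tree decomposition of two-structures and modular decomposition of graphs. J. Algorithms 16(2) (1994)
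\bibitem{eflo} Elkind, E., Faliszewski, P., Lackner, M., Obraztsova, S.: The complexity of recognizing incomplete single-crossing preferences. In: AAAI (2015)
\bibitem{el} Elkind, E., Lackner, M.: Structure in dichotomous preferences. In: IJCAI (2015)
\bibitem{fhmv} Fouquet, J.L., Habib, M., de Montgolfier, F., Vanherpe, J.M.: Bimodular decomposition of bipartite graphs. In: WG, pp. 117--128 (2004)
\bibitem{hmpv} Habib, M., McConnell, R.M., Paul, C., Viennot, L.: Lex-BFS and partition refinement, with applications to transitive orientation, interval graph recognition and consecutive ones testing. Theor. Comput. Sci. 234 (2000)
\bibitem{hhl} Hell, P., Huang, J., Lin, J.C.-H.: Strong cocomparability graphs and Slash-free orderings of matrices. arXiv:2210.16714 (2022)
\bibitem{hhlm} Hell, P., Huang, J., Lin, J.C.-H., McConnell, R.M.: Comparability and cocomparability bigraphs. arXiv:1902.00213 (2019)
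\bibitem{hhmr} Hell, P., Huang, J., McConnell, R.M., Rafiey, A.: Interval-like graphs and digraphs. arXiv:1804.05258 (2018)
\bibitem{kp} Keszegh, B., P\'alv\"olgyi, D.: An abstract approach to polychromatic coloring: shallow hitting sets in ABA-free hypergraphs and pseudohalfplanes. arXiv:1410.0258 (2014)
\bibitem{ms} McConnell, R.M., Spinrad, J.P.: Modular decomposition and transitive orientation. Discrete Math. 201 (1999)
\bibitem{pt} Paige, R., Tarjan, R.E.: Three partition refinement algorithms. SIAM J. Comput. 16(6) (1987)
\bibitem{syfe} Skowron, P., Yu, L., Faliszewski, P., Elkind, E.: The complexity of fully proportional representation for single-crossing electorates. Theor. Comput. Sci. 569 (2015)
\end{thebibliography}

\end{document}
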